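\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{The minimum spectral radius of\\ maximal outerplanar graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal outerplanar graphs on $n\ge3$ vertices are the triangulations of the $n$-gon. O recently proved that the square $F_n$ of the $n$-vertex path has smaller spectral radius than every other such graph, by means of three graph operations, a structural classification, and a list of numerical certificates. In this paper, we deduce the theorem, including the case of equality, from a single Rayleigh quotient. We number the vertices of a triangulation by deleting vertices of degree $2$, never taking two adjacent ones in succession, and we use the Perron vector of $F_n$ as a test vector. The proof needs no numerical verification, and it applies to all $2$-trees.
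\end{abstract}

\section{Introduction}

Let $A(G)$ be the adjacency matrix of a graph $G$. Its largest eigenvalue $\rho(G)$ is the \emph{spectral radius} of $G$. The search for the graphs with extreme spectral radius in a prescribed class is known as the Brualdi--Solheid problem~\cite{BrualdiSolheid}. An early result of this kind, due to Collatz and Sinogowitz~\cite{CollatzSinogowitz}, identifies the path $P_n$ as the minimizer among connected $n$-vertex graphs.

An \emph{outerplanar} graph is one that has a plane drawing with every vertex on the outer face. A \emph{maximal outerplanar graph} (MOP) is an outerplanar graph that is edge-maximal with this property. For $n\ge3$, the $n$-vertex MOPs are exactly the graphs obtained by cutting a convex $n$-gon into $n-2$ triangles with noncrossing diagonals.

Cvetkovi\'c and Rowlinson~\cite{CvetkovicRowlinson} conjectured that the fan $K_1\vee P_{n-1}$ has the largest spectral radius among $n$-vertex outerplanar graphs. This was confirmed by Tait and Tobin~\cite{TaitTobin} for large $n$, and by Lin and Ning~\cite{LinNing} for all $n\ne6$. The minimizer among MOPs was determined by O~\cite{O}. (To our recollection, the MOPs in which every triangle contains a side of the polygon were treated earlier by Rowlinson~\cite{Rowlinson}; we have not been able to consult that paper.) O's proof, the only one known to us for all MOPs, introduces three operations that lower the spectral radius, two of them analyzed through Schur complements. It then describes the graphs admitting none of the operations and handles them with $23$ explicit integer vectors. In this paper, we give a direct proof that uses none of these steps.

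Let $F_n$ be the square of $P_n$, in which two vertices are adjacent when their distance along the path is $1$ or $2$. We number the vertices of the path by $1,\ldots,n$ \emph{from the middle outward}, so that they appear along it in the order
$$\ldots,\ 9,\ 7,\ 5,\ 3,\ 1,\ 2,\ 4,\ 6,\ 8,\ \ldots$$
(Figure~\ref{fig:labels}). For $n\ge4$, the edges of $F_n$ are then
\begin{equation}\label{eq:Fn}
12,\ 13,\ 23,\ 14,\ 24,\qquad\text{and}\qquad \{k-4,k\},\ \{k-2,k\}\quad\text{for } 5\le k\le n.
\end{equation}

\begin{figure}[ht]
\centering
\tikzset{v/.style={circle,draw,inner sep=1.5pt,font=\footnotesize}}
\begin{tikzpicture}[baseline=0.6cm]
 \foreach \m/\x/\y in {9/0/0,7/1/1,5/2/0,3/3/1,1/4/0,2/5/1,4/6/0,6/7/1,8/8/0}
   \node[v] (f\m) at ({0.7*\x},{1.2*\y}) {$\m$};
 \draw[very thick] (f9)--(f7)--(f5)--(f3)--(f1)--(f2)--(f4)--(f6)--(f8);
 \draw (f9)--(f5)--(f1)--(f4)--(f8) (f7)--(f3)--(f2)--(f6);
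\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[baseline=0cm]
 \foreach \m/\x in {1/0,7/1,9/2,4/3,2/4,6/5,3/6,8/7,5/8}
   \node[v] (g\m) at ({90+40*\x}:1.7) {$\m$};
 \draw (g1)--(g7)--(g9)--(g4)--(g2)--(g6)--(g3)--(g8)--(g5)--(g1);
 \draw (g7)--(g4)--(g1)--(g2)--(g3)--(g1) (g3)--(g5);
\end{tikzpicture}
\caption{Left: $F_9$, with the underlying path in bold. Right: another MOP, numbered as in Lemma~\ref{lem:order}.}
\label{fig:labels}
\end{figure}

\begin{thm}[O~\cite{O}]\label{thm:main}
If $G$ is a maximal outerplanar graph with $n$ vertices, then
$$\rho(G)\ge\rho(F_n),$$
and equality holds exactly when $G\cong F_n$.
\end{thm}

The proof rests on two observations, both established in Section~\ref{sec:tools}. First, every MOP can be numbered so that it arises from $F_n$ by lowering the smaller ends of some edges (Lemma~\ref{lem:order}). Second, the entries of the Perron vector of $F_n$ are nonincreasing (Lemma~\ref{lem:perron}). Lowering an end of an edge therefore cannot decrease the Rayleigh quotient of this vector, and the theorem follows in Section~\ref{sec:main}.

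The plan of carrying the Perron vector of the expected minimizer over to its competitors is not new. B{\i}y{\i}ko\u{g}lu and Leydold~\cite{BiyikogluLeydold} used it for semiregular trees, also numbering the vertices from the middle outward, and this arrangement is classical in rearrangement inequalities~\cite[Chapter~X]{HLP}. Our contribution is the numbering in Lemma~\ref{lem:order}, which makes the plan work for MOPs in one step.

\section{Definitions and Tools}\label{sec:tools}

We use two textbook facts about a connected graph $H$; see~\cite{BrouwerHaemers}. By the Perron--Frobenius theorem, all eigenvalues of $A(H)$ lie in $[-\rho(H),\rho(H)]$, and $\rho(H)$ is a simple eigenvalue with a positive unit eigenvector, the \emph{Perron vector}. By the Rayleigh principle, every unit vector $z$ satisfies $z^{\mathsf T}A(H)z\le\rho(H)$, with equality only if $A(H)z=\rho(H)z$.

An \emph{ear} is a vertex of degree $2$. The first lemma is the familiar two ears theorem (see~\cite{Meisters}), whose proof we recall.

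\begin{lemma}\label{lem:ears}
Let $G$ be a MOP on $n\ge4$ vertices.
\begin{itemize}
\item[\rm (i)] If $v$ is an ear, then its two neighbors are adjacent and $G-v$ is a MOP.
\item[\rm (ii)] The graph $G$ has two nonadjacent ears.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An ear lies in exactly one triangle, and cutting off this triangle leaves a triangulated $(n-1)$-gon.

(ii) The $n$ sides of the polygon are distributed among $n-2$ triangles, none of which receives three. So at least two triangles receive two sides each, and in each of them these sides meet at an ear. The two ears are nonadjacent, since otherwise deleting one would leave a triangulated polygon with a vertex of degree $1$.
\end{proof}

The next lemma should be compared with~\eqref{eq:Fn}.

\begin{lemma}\label{lem:order}
The vertices of a MOP $G$ of order $n\ge5$ can be numbered $1,\ldots,n$ so that the edges within $\{1,2,3,4\}$ are $12,13,23,14,24$, and every vertex $k\ge5$ has exactly two smaller neighbors $a_k<b_k$, which satisfy
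$$a_k\le k-4\qquad\text{and}\qquad b_k\le k-2.$$
\end{lemma}

\begin{proof}
Put $G_n=G$. For $k=n,n-1,\ldots,4$, give the number $k$ to an ear of the MOP $G_k$, and delete it to obtain $G_{k-1}$. By Lemma~\ref{lem:ears}(i), the vertex $k$ will have exactly two smaller neighbors, and they are adjacent. When $k<n$, we choose the ear $k$ to be nonadjacent to $k+1$. This is possible because $G_k$ has two nonadjacent ears, whereas the two neighbors of $k+1$ in $G_k$ are adjacent.

In the remaining triangle $G_3$, give the number $3$ to the vertex not adjacent to $4$. The vertex $5$ is not adjacent to $4$, so it has two neighbors in $G_3$. Give the number $1$ to one of them other than $3$, and the number $2$ to the last vertex. The edges within $\{1,2,3,4\}$ are now as stated, $a_5=1$, and
\begin{equation}\label{eq:gap}
j\text{ and }j+1\text{ are nonadjacent for }3\le j<n.
\end{equation}
By~\eqref{eq:gap}, $b_k\le k-2$ for all $k\ge5$. If $a_k>k-4$ for some $k\ge6$, then the adjacent vertices $a_k$ and $b_k$ are $k-3$ and $k-2$, contrary to~\eqref{eq:gap}.
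\end{proof}

\begin{lemma}\label{lem:perron}
For $n\ge5$, the Perron vector $z$ of $F_n$ satisfies $z_1\ge z_2\ge\cdots\ge z_n$.
\end{lemma}

\begin{proof}
The closed neighborhood of a vertex $k$ of $F_n$ consists of the entries not exceeding $n$ in row $k$ of the following array.
$$\begin{array}{c|ccccc}
k=1&1&2&3&4&5\\
k=2&1&2&3&4&6\\
k=3&1&2&3&5&7\\
k=4&1&2&4&6&8\\
k\ge5&k-4&k-2&k&k+2&k+4
\end{array}$$
Let $B=A(F_n)+I$, let $y_1\ge\cdots\ge y_n\ge0$, and put $y_j=0$ for $j>n$. Then $(By)_k$ is the sum of $y_j$ over the five entries $j$ of row $k$. Every column of the array is nondecreasing in $k$, so $By$ is again nonnegative and nonincreasing. Starting from the all-ones vector $\mathbf 1$, we see that $B^m\mathbf 1$ is nonincreasing for every $m$. The simple eigenvalue $\rho(F_n)+1$ of $B$ exceeds all the others in absolute value, so $B^m\mathbf 1/(\rho(F_n)+1)^m$ converges to $(z^{\mathsf T}\mathbf 1)z$, a positive multiple of $z$. Hence $z$ is nonincreasing.
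\end{proof}

\section{Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge5$, since otherwise $F_n$ is the only MOP of order $n$. Number $G$ as in Lemma~\ref{lem:order}, and let $z$ be the Perron vector of $F_n$. The Rayleigh principle and~\eqref{eq:Fn} give
\begin{align}
\rho(G)-\rho(F_n)&\ge z^{\mathsf T}A(G)z-z^{\mathsf T}A(F_n)z\nonumber\\
&=2\sum_{k=5}^n z_k\bigl[(z_{a_k}-z_{k-4})+(z_{b_k}-z_{k-2})\bigr]\ge0,\label{eq:main}
\end{align}
where each difference in parentheses is nonnegative by Lemmas~\ref{lem:order} and~\ref{lem:perron}.

Suppose that $\rho(G)=\rho(F_n)$. Then~\eqref{eq:main} forces $z^{\mathsf T}A(G)z=\rho(G)$, and so
\begin{equation}\label{eq:equal}
A(G)z=\rho(G)z=A(F_n)z.
\end{equation}
Consider the bijection from $E(F_n)$ to $E(G)$ that fixes the edges within $\{1,2,3,4\}$ and, for $k\ge5$, sends $\{k-4,k\}$ to $\{a_k,k\}$ and $\{k-2,k\}$ to $\{b_k,k\}$. Every edge that is not fixed is moved as
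$$\{j,k\}\mapsto\{i,k\}\qquad\text{with } i<j<k.$$
If some edge is moved, choose one for which $i$ is smallest. Both ends of every moved edge of $F_n$ are then larger than $i$. Thus, in passing from $F_n$ to $G$, the vertex $i$ keeps all its edges and gains at least one. As $z$ is positive, $(A(G)z)_i>(A(F_n)z)_i$, contrary to~\eqref{eq:equal}. Hence no edge is moved, and $G=F_n$. Conversely, $G\cong F_n$ clearly gives equality.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Outerplanarity entered the argument only through Lemma~\ref{lem:ears}, which holds in a larger class. A \emph{$2$-tree} is a graph built from a triangle by repeatedly joining a new vertex to both ends of an existing edge. Every MOP with at least three vertices is a $2$-tree, but not conversely.

\begin{pro}\label{pro:2trees}
For $n\ge3$, the graph $F_n$ is the unique $n$-vertex $2$-tree with minimum spectral radius.
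\end{pro}

\begin{proof}
It suffices to prove Lemma~\ref{lem:ears} with ``$2$-tree'' in place of ``MOP''. We use induction on $n$. The only $2$-tree on four vertices is the MOP $F_4$, so let $n\ge5$ and let $w$ be the vertex added last. Part~(i) is clear for $w$. Any other ear $v$ is nonadjacent to $w$, since $G-w$ has minimum degree $2$, and so $v$ is an ear of $G-w$. Its neighbors are therefore adjacent, and $G-v$ arises by joining $w$ to the ends of an edge of the $2$-tree $G-w-v$. For~(ii), one of two nonadjacent ears of $G-w$ is not adjacent to $w$, and this vertex and $w$ are nonadjacent ears of $G$.
\end{proof}

O~\cite{O} also asks for the minimizers among maximal planar graphs. Our argument does not answer this question. It relies on deleting vertices whose neighbors are pairwise adjacent, and a maximal planar graph of minimum degree at least $4$ has no such vertex.

\end{document}
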